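\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qu}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Holomorphic choices of points on smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

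\begin{abstract}
Farb asked when it is possible to choose $n$ distinct points on every smooth hypersurface of degree $d$ in $\PP^N$, holomorphically in the hypersurface. We show that for $N\ge3$ and $d\ge 2N+1$ this is impossible for every $n$. In fact the universal hypersurface has no holomorphic section over any finite unramified cover of its base, which is a higher-dimensional analogue of theorems of Hubbard and Earle--Kra. For choices that are independent of coordinates, we prove the same impossibility for all $d\ge5$ and $N\ge 6$, and so throughout most of the Fano range. Both proofs restrict to sums of forms in disjoint sets of variables, where rigidity for maps out of a product confines the chosen point to a family of curves.
\end{abstract}

\section{Introduction}

Let $\cU_{d,N}$ be the space of smooth complex hypersurfaces of degree $d$ in $\PP^N$, and write $X_F$ for the hypersurface defined by a form $F$. A \emph{multisection} of degree $n\ge1$ is a map $S$ from $\cU_{d,N}$ to the space $\Conf_n(\PP^N)$ of unordered $n$-tuples of distinct points, such that $S(F)\subset X_F$ for all $F$. The nine flexes of a plane cubic are the classical example. Farb's \emph{point-choosing problem} \cite[Question 3.1]{Far23} asks for which $d,N,n$ there is a multisection that is holomorphic (or algebraic, or continuous). This paper treats the holomorphic and algebraic problems for $N\ge3$, with no restriction on $n$.

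Two variants will be important. Following the terminology of \cite{BC21}, a \emph{virtual section} is a finite connected unramified cover $\cU'\to\cU_{d,N}$ together with a map $s:\cU'\to\PP^N$ that sends each point over $F$ into $X_F$. Every multisection gives a virtual section, by passing to a component of the space of pairs $(F,p)$ with $p\in S(F)$. In a general virtual section the points on different sheets may collide. For example, the $135$ points where two lines on a cubic surface meet give a virtual section, and they collide at Eckardt points. In the other direction, a multisection is \emph{equivariant} if
\[
S(F\circ A^{-1})=A\cdot S(F)\qquad\text{for all }A\in\GL_{N+1}(\C).
\]
This says that the construction does not depend on coordinates, as is the case for the flexes.

Our results are as follows.

\begin{itemize}
\item \textbf{Theorem \ref{main}}: \emph{For $N\ge3$ and $d\ge2N+1$, there is no holomorphic virtual section. In particular there is no holomorphic multisection of any degree.}
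\item \textbf{Theorem \ref{equivmain}}: \emph{For $N\ge6$ and $d\ge5$, there is no equivariant holomorphic multisection of any degree.}
\item \textbf{Corollary \ref{algcor}}: \emph{For $N\ge6$ and $d\ge2N-2$, there is no algebraic multisection of any degree.}
\end{itemize}

The two theorems together rule out equivariant holomorphic multisections for all $N\ge 3$ and $d\ge5$, apart from the twelve pairs with $N\in\{3,4,5\}$ and $5\le d\le 2N$. In particular there are none in any dimension $N\ge 3$ once $d\ge11$. The range in Corollary \ref{algcor} is exactly the one in which a very general hypersurface contains no rational curve.

\para{The state of the problem} The table lists the degrees in which we prove nonexistence.
\[
\begin{array}{|l|c|c|}\hline
 & N=3,4,5 & N\ge6\\ \hline
\mbox{holomorphic virtual sections and multisections} & d\ge2N+1 & d\ge2N+1\\ \hline
\mbox{algebraic multisections} & d\ge2N+1 & d\ge2N-2\\ \hline
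\mbox{equivariant holomorphic multisections} & d\ge2N+1 & d\ge5\\ \hline
\end{array}
\]
We do not settle the remaining degrees. The example of cubic surfaces shows that Theorem \ref{main} needs some hypothesis on $d$. Our arguments also use holomorphicity in an essential way, and they leave the following open.

\begin{qu}
For $N\ge3$ and $d\ge2N+1$, is there a continuous multisection over $\cU_{d,N}$?
\end{qu}

\para{Prior results} The model for Theorem \ref{main} is Hubbard's theorem \cite{Hub76} that the universal curve of genus at least $3$ has no holomorphic section over Teichm\"uller space. Earle--Kra \cite{EK74,EK76} extended it to punctured surfaces, and we use their result in genus zero.

Work on Farb's problem has concentrated on plane cubics. W.~Chen \cite{Che18} used the symmetries of the Fermat cubic to show that the degree of a continuous multisection is divisible by $9$. The continuous problem for cubics was pursued further in \cite{BC21,Yao26,MPC26}, and the algebraic multisections were classified by McMullen in the appendix to \cite{BC21}. In higher dimension, the closest work we know is that of Huang--Kadets--Martin \cite{HKM25}. They describe the \emph{rational} multisections of degree $kd$ when $d$ is large in terms of $k$ and $N$. Rational multisections are plentiful, since one can intersect with a fixed curve, so an argument that covers every $n$ has to use the absence of ramification over $\cU_{d,N}$.

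\para{Proof strategy} A smooth hypersurface of dimension at least $2$ is simply connected, so Teichm\"uller theory does not apply to it directly. We look for a family of curves inside the universal hypersurface that the chosen point cannot leave. Consider the forms
\[
f(x)+g(y),\qquad x=(x_0,x_1),\quad y=(x_2,\dots,x_N).
\]
Such a form is nonsingular exactly when $f$ and $g$ are. These forms are therefore parametrized by a product, and every finite cover of a product is covered by a product of finite covers. Suppose the chosen point $[x:y]$ has $[y]$ independent of $f$. Then it moves on a plane curve $f(x)+cz^d=0$, and the theorem of Earle--Kra forces $f(x)=0$ (Section \ref{section:curves}). At the Fermat hypersurface this reads $x_0^d+x_1^d=0$. The same equation cannot hold for all three pairs from a triple of nonzero coordinates.

The main work is to show that $[y]$ is independent of $f$, and we do this in two ways. In Section \ref{section:virtual} we differentiate in the direction of $g$ and count zeros and poles in the direction of $f$. The count resembles the Wronskian proof of the $abc$ theorem for function fields \cite{Mas84}, but because the two directions are different, the size of the cover never enters. The derivations are the twisted vector fields that Voisin \cite{Voi96} used in the variational method of Clemens and Ein \cite{Cle86,Ein88}. In Section \ref{section:equivariant} we use reflections instead. An equivariant multisection avoids every mirror that does not contain it, which produces maps to $\C-\{0,1\}$. Commuting subgroups of a free group are very restricted, and holomorphicity turns this into a restriction on the maps, as in the work of Chen--Salter \cite{CS23} on configuration spaces.

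\section{Background}

\subsection{The universal hypersurface}\label{section:universal}
Let $V$ be the vector space of forms of degree $d$ in $x_0,\dots,x_N$, let $M=\dim V$, and let $U\subset V$ be the set of nonsingular forms, so that $\cU_{d,N}=U/\C^*$. Given a virtual section $(\cU',s)$, we pull it back to a connected cover $\pi:U'\to U$ and continue to write $s:U'\to\PP^N$. By the Riemann existence theorem, finite unramified covers of algebraic varieties, and the maps between them, are algebraic.

Let $\cX=\{(x,F)\in\PP^N\times V\mid F(x)=0\}$. This is a vector bundle over $\PP^N$, hence smooth, of dimension $M+N-1$. We write $\cO(1)$ for the pullback of the hyperplane bundle. By adjunction the canonical bundle of $\cX$ is $\cO(d-N-1)$.

\begin{lem}[{Voisin \cite{Voi96}}]\label{generated}
The bundle $T\cX\otimes\cO(1)$ is generated by its global sections.
\end{lem}
\begin{proof}
For $P\in V$, let $\partial_P$ be the corresponding constant vector field on $V$. For $Q$ a form of degree $d-1$, the twisted field $x_j\partial_{x_iQ}-x_i\partial_{x_jQ}$ is tangent to $\cX$. These fields span the tangent spaces to the fibers of $\cX\to\PP^N$, because the ideal of a point is generated by linear forms. The vector fields coming from the action of $\GL_{N+1}(\C)$ surject onto $T\PP^N$, and can be multiplied by linear forms.
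\end{proof}

\begin{thm}[Clemens \cite{Cle86}, Voisin \cite{Voi96}]\label{norational}
A very general hypersurface of degree $d$ in $\PP^N$ contains no rational curve if $N\ge3$ and $d\ge2N-1$, or if $N\ge4$ and $d\ge2N-2$.
\end{thm}

\subsection{Results from complex analysis and Teichm\"uller theory}
We need the Ahlfors--Schwarz lemma for volume forms. In its statement, $i\partial\bar\partial\log\Psi$ is computed from the density of $\Psi$ in holomorphic coordinates.

\begin{lem}\label{ahlfors}
Let $\Psi$ be a smooth nonnegative $(M,M)$-form on the polydisk $\D^M$, and let $c>0$. Suppose that wherever $\Psi>0$ we have $i\partial\bar\partial\log\Psi\ge0$ and $(i\partial\bar\partial\log\Psi)^M\ge c\Psi$. Then $\Psi$ is at most a constant multiple of the Poincar\'e volume form.
\end{lem}
\begin{proof}
Let $\mu_r$ be the Poincar\'e volume form of the polydisk of radius $r<1$. It satisfies $(i\partial\bar\partial\log\mu_r)^M=c_M\mu_r$ with $c_M$ independent of $r$. The function $\Psi/\mu_r$ tends to $0$ at the boundary. At a positive maximum, $0\le i\partial\bar\partial\log\Psi\le i\partial\bar\partial\log\mu_r$, so $c\Psi\le c_M\mu_r$ there, and hence everywhere. Now let $r\to1$.
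\end{proof}

The next lemma is the step from groups to spaces. The argument is of the type used in \cite{CS23}.

\begin{lem}\label{product}
Let $Z_1,Z_2$ be connected smooth quasi-projective varieties with basepoints $z_1,z_2$, and let $r:Z_1\times Z_2\to\C-\{0,1\}$ be holomorphic. Then $r$ is constant on $Z_1\times\{z_2\}$ or on $\{z_1\}\times Z_2$.
\end{lem}
\begin{proof}
The images of $\pi_1(Z_1)$ and $\pi_1(Z_2)$ are commuting subgroups of a free group of rank $2$, so one of them is cyclic, say the first. If $r$ is nonconstant on $Z_1\times\{z_2\}$, then it is nonconstant on some smooth connected algebraic curve $C$ mapping to $Z_1$. By the great Picard theorem it extends to a branched cover $\bar C\to\PP^1$. The image of $\pi_1(C)$ then has finite index, and so is not cyclic.
\end{proof}

Let $\cT_{\gamma,n}$ be the Teichm\"uller space of surfaces of genus $\gamma$ with $n$ marked points. By Royden's theorem \cite{Roy71,EK74} the Teichm\"uller metric is the Kobayashi metric, so holomorphic maps between these spaces do not increase distance. On $\cT_{0,d}$ we normalize three of the marked points to be $0,1,\infty$, which makes all $d$ marked points holomorphic maps $r_1,\dots,r_d:\cT_{0,d}\to\PP^1$.

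\begin{thm}[Earle--Kra \cite{EK74,EK76}]\label{earlekra}
For $d\ge5$, the universal family of $d$-punctured spheres has no holomorphic section over $\cT_{0,d}$. That is, there is no holomorphic map $u:\cT_{0,d}\to\PP^1$ with $u(t)\ne r_i(t)$ for all $i$ and $t$.
\end{thm}

\section{Sections of cyclic covers of the sphere}\label{section:curves}

Let $B$ be the space of nonsingular binary forms of degree $d$. Both main theorems will be reduced to the following statement.

\begin{prop}\label{cyclic}
Let $d\ge5$ and $c\in\C^*$, and let $B'\to B$ be a connected unramified cover. Let $[x:z]:B'\to\PP^2$ be a holomorphic map such that $f(x)+cz^d=0$ at each point over $f$. Then $z$ vanishes identically.
\end{prop}
\begin{proof}
Suppose that $z\ne0$ at a point $b_0$ over $f_0$. After a linear change of the coordinates $x$, there is a holomorphic map $\cT_{0,d}\to B$, $t\mapsto f_t$, such that $f_t$ has roots $r_1(t),\dots,r_d(t)$ and $f_{t_0}=f_0$ for some $t_0$. Since $\cT_{0,d}$ is simply connected, this lifts to $B'$ with $t_0\mapsto b_0$. We obtain a holomorphic family of smooth plane curves
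\[
C_t=\{f_t(x)+cz^d=0\}
\]
of genus $\gamma\ge2$, with a holomorphic section $p(t)\in C_t$. Each $C_t$ is a cyclic cover of $\PP^1$ via $[x]$, with ramification locus $\{z=0\}$. Mark the curves by a topological trivialization of this family of branched covers. Then $t\mapsto(C_t,p(t))$ defines a holomorphic map $\cT_{0,d}\to\cT_{\gamma,1}$.

Fix $t\neq t_0$, and let $\varphi$ be the Teichm\"uller map of marked spheres from $t_0$ to $t$. It lifts to a map $\tilde\varphi:C_{t_0}\to C_t$ compatible with the markings. A quadratic differential with at most simple poles at the branch points pulls back to a holomorphic one, so $\tilde\varphi$ is a Teichm\"uller map of closed surfaces, with the same dilatation as $\varphi$. By Royden's theorem, there is a quasiconformal map $C_{t_0}\to C_t$ that is homotopic to $\tilde\varphi$, sends $p(t_0)$ to $p(t)$, and has dilatation no larger than that of $\varphi$. By Teichm\"uller's uniqueness theorem this map is $\tilde\varphi$.

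Since $\tilde\varphi$ preserves the ramification locus, $p(t)$ is not a ramification point. As $t$ was arbitrary, the image of $p(t)$ in $\PP^1$ never meets a root of $f_t$. This contradicts Theorem \ref{earlekra}.
\end{proof}

\section{Virtual sections in large degree: Theorem \ref{main}}\label{section:virtual}

\begin{thm}\label{main}
For $N\ge3$ and $d\ge2N+1$, there is no holomorphic virtual section over $\cU_{d,N}$.
\end{thm}

We first show that a holomorphic virtual section is algebraic and infinitesimally equivariant. We then restrict it to the forms $f(x)+g(y)$.

\subsection{Holomorphic virtual sections are algebraic}
The proof of the next lemma combines two known techniques. The volume form is of the kind built by Debarre--Pacienza--P\u aun \cite{DPP06} to exclude families of entire curves, and the extension argument follows Kobayashi--Ochiai \cite{KO71}.

\begin{lem}\label{algebraic}
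If $d\ge2N+1$, then every holomorphic virtual section $s$ is algebraic.
\end{lem}
\begin{proof}
Put $\nu=d-2N\ge1$ and $\sigma=(s,\pi):U'\to\cX$. The map $\sigma$ is an immersion of codimension $N-1$. By Lemma \ref{generated}, there are $N-1$ sections of $T\cX\otimes\cO(1)$ that span a complement to the image of the derivative of $\sigma$ at some point. Contract them into a nowhere vanishing section of $\Omega^{M+N-1}_{\cX}\otimes\cO(N+1-d)$. The result is a holomorphic $M$-form $\beta$ on $\cX$, with values in $\cO(-\nu)$, such that $\sigma^*\beta\not\equiv0$.

For each monomial $x^I$ of degree $\nu$, we get an ordinary holomorphic $M$-form $\beta_I=\sigma^*(x^I\beta)$ on $U'$. Choose $c_I>0$ with $\sum c_I|x^I|^2=\|x\|^{2\nu}$, and set
\[
\Psi=e^{\|F\|^2}\sum_I c_I|\beta_I|^2,\qquad \omega=i\partial\bar\partial\big(\|F\|^2+\nu\log\|x\|^2\big).
\]
Here $|\beta_I|^2$ is the nonnegative $(M,M)$-form associated to $\beta_I$, and $\omega$ is a K\"ahler form on $\cX$. Where $\Psi>0$, we have $i\partial\bar\partial\log\Psi=\sigma^*\omega$. The part of $\cX$ over a bounded subset of $V$ is relatively compact, so the norm of $\beta$ is bounded on it. Over such a subset we therefore have $(\sigma^*\omega)^M\ge c\Psi$ for some $c>0$.

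Over a small polydisk centered at a smooth point of the discriminant $V-U$, each component of $U'$ is isomorphic to $\D^*\times\D^{M-1}$. Applying Lemma \ref{ahlfors} on the universal cover of such a component bounds $\Psi$ by a multiple of the Poincar\'e volume form. The latter is locally integrable along $\{0\}\times\D^{M-1}$. So the forms $\beta_I$ are locally square-integrable there, and they extend holomorphically to $\D^M$.

Choose $j$ with $x_j\circ s\not\equiv0$. Each function $(x_i/x_j)\circ s$ is a ratio of two of the $\beta_I$, so it extends meromorphically to $\D^M$. The elementary symmetric functions of its values on the sheets of $\pi$ are thus meromorphic on $V$ outside a set of codimension $2$, and hence on all of $V$. They are invariant under scaling, so they are rational. Thus $(x_i/x_j)\circ s$ is a meromorphic function on the irreducible variety $U'$ that is algebraic over $\C(V)$, and such a function is rational.
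\end{proof}

For $A\in\gl_{N+1}(\C)$, the flow $F\mapsto F\circ e^{-zA}$ on $U$ lifts to a flow $\phi^A_z$ on $U'$.

\begin{lem}\label{equivariant}
Let $s$ be an algebraic virtual section, with $(d,N)$ in the range of Theorem \ref{norational}. Then $s(\phi^A_z w)=e^{zA}s(w)$ for all $A$, $z$ and $w\in U'$.
\end{lem}
\begin{proof}
Suppose first that $A$ is nilpotent. Then $z\mapsto\phi_z^Aw$ is algebraic, so $z\mapsto e^{-zA}s(\phi^A_zw)$ is an algebraic map from $\C$ to $X_{\pi(w)}$. By Theorem \ref{norational} it is constant for very general $w$, and so by continuity for all $w$. The identity also holds for scalar $A$, because $s$ is pulled back from $\cU'$. It is equivalent to its derivative at $z=0$, which is linear in $A$, and the nilpotent and scalar matrices span $\gl_{N+1}(\C)$.
\end{proof}

\subsection{Separation of variables}
Put $k=N-1\ge2$, and write the coordinates on $\PP^N$ as $x=(x_0,x_1)$ and $y=(y_1,\dots,y_k)$. Let $W$ be the space of forms of degree $d$ in $k$ variables $Y_1,\dots,Y_k$, and let $T\subset W$ be the set of nonsingular ones. Then $(f,g)\mapsto f(x)+g(y)$ maps $B\times T$ into $U$.

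\begin{prop}\label{separation}
Let $d\ge2N+1$, and let $s$ be a holomorphic virtual section. If $w\in U'$ lies over a form $f(x)+g(y)$ and $s(w)=[x:y]$, then $f(x)=0$.
\end{prop}
\begin{proof}
A finite-index subgroup of $\pi_1(B)\times\pi_1(T)$ contains a product of finite-index subgroups. So there are finite connected unramified covers $B'\to B$ and $T'\to T$, and a lift $B'\times T'\to U'$ whose image contains $w$. Enlarging $B'$, we may assume that the universal binary form factors as $f=\ell_1\cdots\ell_d$, where the $\ell_i$ are pairwise independent linear forms over $\C(B')$. Their indices are taken modulo $d$.

Let $K=\C(B'\times T')$. By Lemma \ref{algebraic}, $s$ gives a point $[x:y]\in\PP^N(K)$ with
\begin{equation}\label{fg}
f(x)+g(y)=0.
\end{equation}
Suppose for a contradiction that $f(x)\ne0$ in $K$. Then $g(y)\ne0$, and $x$, $y$ and all $\ell_i(x)$ are nonzero. The goal of Steps 1--4 is to show that $[y]$ is defined over $\C(T')$.

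\para{Step 1: Heights} Let $\bar B'$ be a smooth projective compactification of $B'$. We regard $K$ as the function field of $\bar B'$ over the ground field $\C(T')$. Its prime divisors are the prime divisors $D$ of $\bar B'\times T'$ that dominate $T'$. Let $\cO_D$ be the local ring of $D$, and let $\varpi$ be a uniformizer. There are two possibilities.
\begin{itemize}
\item $D$ is \emph{fixed}: $D=D_0\times T'$ for a divisor $D_0$ of $\bar B'$. We then take $\varpi\in\C(B')$.
\item $D$ is \emph{moving}: $D$ dominates $\bar B'$. Then every nonzero element of $\C(B')$ is a unit in $\cO_D$.
\end{itemize}
An ample class gives degrees $\deg D>0$ such that $\sum_D\deg D\cdot\ord_D\phi=0$ for all $\phi\in K^*$. Put
\[
\mu_D=\min_j\ord_Dy_j,\qquad h=-\sum_D\deg D\cdot\mu_D.
\]
The height $h$ depends only on $[y]$. Scaling one coordinate to be $1$ shows that $h\ge0$, with equality exactly when $[y]$ is defined over $\C(T')$.

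Call a vector \emph{primitive} at $D$ if its entries lie in $\cO_D$ and one of them is a unit. Let $a_D\ge0$ be the order of $g$ on a primitive multiple of $y$, so that $a_D=\ord_Dg(y)-d\mu_D$. For moving $D$, let $b_D\ge0$ be the order of $f$ on a primitive multiple of $x$. Equation \eqref{fg} gives
\begin{equation}\label{congruence}
a_D\equiv b_D\pmod d\qquad\text{for all moving }D.
\end{equation}

\begin{claim}\label{count}
Suppose that to each multiple $y'$ of $y$ by an element of $K^*$ we have attached $\Theta(y')\in K^*$, with $\Theta(\lambda y')=\lambda^q\Theta(y')$. Suppose that for some constant $c$ and every $D$, we have $\ord_D\Theta(y')\ge-c\,a_D$ when $y'$ is primitive at $D$. If $q+cd<0$, then $h=0$.
\end{claim}
\begin{proof}
The hypothesis says that $\ord_D\Theta(y)-q\mu_D\ge-c(\ord_Dg(y)-d\mu_D)$. Multiplying by $\deg D$ and summing gives $(q+cd)h\ge0$.
\end{proof}

\para{Step 2: Derivations} Each $P\in W$ gives a constant vector field on $T$, hence a vector field on $\bar B'\times T'$, and hence a derivation $\partial_P$ of $K$. It kills $\C(B')$ and preserves every $\cO_D$. Extend $P\mapsto\partial_P$ linearly to $W\otimes K$, and identify $P$ with $\partial_P$. Writing $g_j=\partial g/\partial Y_j$, we have
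\begin{equation}\label{chain}
\partial_P\big(g(y)\big)=P(y)+\sum_jg_j(y)\,\partial_Py_j.
\end{equation}
Let $\cK=\{P\in W\otimes K\mid P(y)=0\}$. As a $K$-vector space, $\cK$ is spanned by the elements
\begin{equation}\label{eta}
\eta(y)=(y_jY_i-y_iY_j)\,Q,\qquad Q\in\C[Y]\text{ homogeneous of degree }d-1.
\end{equation}
These are linear in $y$, and they lie in $W\otimes\cO_D$ when $y$ is primitive at $D$.

In the rest of the proof, a \emph{differential} is an alternating $K$-multilinear form on $\cK$. For $\phi\in K$, let $\nabla\phi$ be the differential $\delta\mapsto\delta\phi$. Define differentials of degrees $1$ and $k-1$ by
\[
\omega_i=\frac{\nabla(\ell_i(x)/\ell_{i+1}(x))}{\ell_i(x)/\ell_{i+1}(x)},\qquad
\theta(y)(\delta_1,\dots,\delta_{k-1})=\frac{\det(y,\delta_1y,\dots,\delta_{k-1}y)}{g(y)}.
\]
The $\omega_i$ depend only on $[x]$, while $\theta(\lambda y)=\lambda^{k-d}\theta(y)$ for $\lambda\in K^*$. Put $u=\ell_1(x)/\ell_2(x)$. Each ratio $\ell_i(x)/\ell_{i+1}(x)$ is a M\"obius transformation of $u$ over $\C(B')$, so each $\omega_i$ is a $K^*$-multiple of $\nabla u$.

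\begin{claim}\label{nonzero}
The differential $\theta$ is nonzero. If $u\notin\C(B')$, then $\nabla u\wedge\theta$ is nonzero.
\end{claim}
\begin{proof}
Scale $(x,y)$ so that a coordinate of $x$ is $1$. For $A\in\gl_k(K)$, let $\delta_A$ be the derivation given by $P_A=-\sum_jg_j(Y)(AY)_j$. For constant $A$ this generates the flow $g\mapsto g\circ e^{-zA}$. By Lemma \ref{equivariant} and linearity in $A$,
\[
\delta_Ax=0,\qquad\delta_Ay=Ay.
\]
We have $\delta_A\in\cK$ exactly when $Ay$ lies in the hyperplane $H=\{v\mid\sum g_j(y)v_j=0\}$. By Euler's identity $y\notin H$. Choose $A_1,\dots,A_{k-1}$ so that the vectors $A_jy$ form a basis of $H$. Then $\theta(\delta_{A_1},\dots,\delta_{A_{k-1}})\ne0$.

If $u\notin\C(B')$, then some element of $W\otimes K$ does not kill $u$. We have $W\otimes K=\cK\oplus K\delta_{\mathrm{Id}}$, and every $\delta_A$ kills $u$. So there is $\delta\in\cK$ with $\delta u\ne0$, and $\nabla u\wedge\theta$ is nonzero on $(\delta,\delta_{A_1},\dots,\delta_{A_{k-1}})$.
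\end{proof}

\para{Step 3: Poles} Fix $D$. Call a differential \emph{regular} if it takes values in $\cO_D$ on $\cK\cap(W\otimes\cO_D)$. Call it \emph{logarithmic} if it equals $\rho+(\nabla\varpi/\varpi)\wedge\rho'$ with $\rho,\rho'$ regular. The following properties are immediate.
\begin{itemize}
\item $\nabla\phi$ is regular for $\phi\in\cO_D$, and $\nabla\phi/\phi$ is logarithmic for $\phi\in K^*$.
\item A wedge product of logarithmic differentials is logarithmic.
\item The values of a logarithmic differential on $\cK\cap(W\otimes\cO_D)$ have order at least $-1$.
\item If $D$ is fixed, then logarithmic differentials are regular, because $\nabla\varpi=0$.
\end{itemize}
The last property is where we use that the cover is a product.

\begin{claim}\label{poles}
Let $y$ be primitive at $D$.
\begin{enumerate}
\item The differential $\theta(y)$ is logarithmic, and it is regular if $a_D=0$.
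\item Every $\omega_i$ is logarithmic. If $D$ is moving and $b_D=0$, then every $\omega_i$ is regular. If $D$ is moving and $b_D>0$, then $\varpi^{-b_D}\omega_i$ is logarithmic for all but two values of $i$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) We may assume that $y_k=1$, so that $\theta=\pm\nabla y_1\wedge\dots\wedge\nabla y_{k-1}/g(y)$. This is regular if $a_D=0$. Suppose that $a_D>0$. The residue field of $D$ contains $\C(T')$, so $g$ is nonsingular over it, and some $g_j(y)$ is a unit. By Euler's identity we can take $j<k$, say $j=1$. On $\cK$, equation \eqref{chain} says that $\nabla(g(y))=\sum_{j<k}g_j(y)\nabla y_j$. Hence
\[
\theta=\pm\frac1{g_1(y)}\,\frac{\nabla(g(y))}{g(y)}\wedge\nabla y_2\wedge\dots\wedge\nabla y_{k-1},
\]
which is logarithmic.

(2) The first statement is clear. Let $D$ be moving, and scale $x$ to be primitive. The $\ell_i$ are pairwise independent over $\C(B')$, so at most one $\ell_j(x)$ is a nonunit, and it then has order $b_D$. If there is none, every $\omega_i$ is regular. Otherwise let $i\ne j-1,j$, and write $\ell_i=c'\ell_{i+1}+c''\ell_j$ with $c',c''\in\C(B')$. Then $\ell_i(x)/\ell_{i+1}(x)=c'+c''\phi$ is a unit, where $\phi=\ell_j(x)/\ell_{i+1}(x)$ has order $b_D$. So $\omega_i$ is a unit multiple of $\phi\cdot(\nabla\phi/\phi)$.
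\end{proof}

\para{Step 4: The height vanishes} Recall that $d\ge2N+1=2k+3$.

Suppose first that $u\notin\C(B')$. By Claim \ref{nonzero}, there are $\eta_1,\dots,\eta_k$ of the form \eqref{eta} for which
\[
\Theta(y)=\prod_{i=1}^d\big(\omega_i\wedge\theta(y)\big)\big(\eta_1(y),\dots,\eta_k(y)\big)
\]
is nonzero. It is homogeneous in $y$ of degree $q=d(2k-d)$. Let $y$ be primitive at $D$, and abbreviate $a=a_D$ and $b=b_D$. We use Claim \ref{poles} and \eqref{congruence} to check that $\ord_D\Theta\ge-2a$.
\begin{itemize}
\item If $D$ is fixed, or if $D$ is moving and $a=b=0$, then $\ord_D\Theta\ge0$.
\item If $D$ is moving, $b=0$ and $a>0$, then $a\ge d$. Each factor has order at least $-1$, so $\ord_D\Theta\ge-d\ge-a$.
\item If $D$ is moving and $b>0$, then $\ord_D\Theta\ge(d-2)(b-1)-2$. For $a>0$ this is at least $-2a$. For $a=0$ we have $b\ge d$, and it is nonnegative.
\end{itemize}
Since $q+2d=d(2k+2-d)<0$, Claim \ref{count} gives $h=0$.

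Suppose next that $u\in\C(B')$. Then $[x]$ is defined over $\C(B')$, so $b_D=0$ for every moving $D$. By Claim \ref{nonzero}, there are $\eta_1,\dots,\eta_{k-1}$ of the form \eqref{eta} for which
\[
\Theta(y)=\theta(y)\big(\eta_1(y),\dots,\eta_{k-1}(y)\big)
\]
is nonzero. It has degree $q=2k-1-d$. For primitive $y$ it has at most a simple pole at $D$, and it has one only if $D$ is moving and $a_D>0$. In that case $a_D\ge d$ by \eqref{congruence}. So Claim \ref{count} applies with $c=1/d$, since $q+1=2k-d<0$. Again $h=0$.

\para{Step 5: Conclusion} We have shown that $[y]$ is defined over $\C(T')$. For general $t\in T'$, with image $g_t\in T$, it therefore specializes to a point $[y^0]$ with $g_t(y^0)\ne0$, and $f(x)$ does not vanish identically on $B'\times\{t\}$. On a dense subset of $B'\times\{t\}$, and hence on all of it, $s$ takes values in the plane of points $[x:zy^0]$. There it satisfies $f(x)+g_t(y^0)z^d=0$. By Proposition \ref{cyclic}, $z$ vanishes identically on $B'\times\{t\}$, and so does $f(x)$. This is a contradiction.
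\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $s$ be a holomorphic virtual section. Choose $w\in U'$ over the Fermat form $x_0^d+\dots+x_N^d$, and write $s(w)=[p_0:\dots:p_N]$. Proposition \ref{separation} applies with any two coordinates in the role of $x$, so $p_i^d+p_j^d=0$ for all $i\ne j$. Since there are at least three coordinates, every $p_i$ is zero, which is absurd. \qed

\section{Equivariant multisections in large dimension: Theorem \ref{equivmain}}\label{section:equivariant}

When $N$ is large compared with $d$, the count in the previous section is not available. In its place we have many disjoint pairs of variables.

\begin{thm}\label{equivmain}
For $N\ge6$ and $d\ge5$, there is no equivariant holomorphic multisection over $\cU_{d,N}$.
\end{thm}

\begin{cor}\label{algcor}
For $N\ge6$ and $d\ge2N-2$, there is no algebraic multisection over $\cU_{d,N}$.
\end{cor}
\begin{proof}
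Apply Lemma \ref{equivariant} to each of the virtual sections that make up the multisection. Since exponentials generate $\GL_{N+1}(\C)$, the multisection is equivariant, and Theorem \ref{equivmain} applies.
\end{proof}

For the rest of the section, suppose that $d\ge5$ and that $S$ is an equivariant holomorphic multisection. Let $F_0$ be the Fermat form, and fix $p=[p_0:\dots:p_N]\in S(F_0)$. Put $J=\{i\mid p_i\ne0\}$ and $m=|J|$. Since $F_0(p)=0$, we have $m\ge2$.

\subsection{Mirrors and pairs of variables}
For a pair of indices $\alpha=\{k,l\}$, let $B_\alpha\cong B$ be the family of forms
\[
f(x_k,x_l)+\sum_{i\notin\alpha}x_i^d,\qquad f\in B.
\]
The pairs $(F,q)$ with $F\in B_\alpha$ and $q\in S(F)$ form a finite cover of $B_\alpha$. Let $\Sigma_\alpha$ be its component through $(F_0,p)$. For disjoint pairs $\alpha,\beta$, define $\Sigma_{\alpha\beta}\to B_\alpha\times B_\beta$ in the same way, letting the binary forms in both pairs of variables vary. We call an index \emph{free} if it lies outside $\alpha$ in the first case, and outside $\alpha\cup\beta$ in the second.

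\begin{lem}\label{mirror}
Let $\Sigma$ be $\Sigma_\alpha$ or $\Sigma_{\alpha\beta}$. Let $H$ be one of the hyperplanes $x_i=0$ or $x_i=\zeta x_j$, where $i\ne j$ are free and $\zeta^d=1$. Then the image of $\Sigma$ in $\PP^N$ is either contained in $H$ or disjoint from $H$.
\end{lem}
\begin{proof}
The hyperplane $H$ is the mirror of a reflection that preserves every form in the family. By equivariance, this reflection acts as a deck transformation of the cover defined by $S$. If it fixes one point of $\Sigma$, then it fixes all of them. Its fixed locus in $\PP^N$ is the disjoint union of $H$ and a point, and $\Sigma$ is connected.
\end{proof}

Thus for free $i$, the coordinate $x_i$ vanishes nowhere on $\Sigma$ if $i\in J$, and vanishes identically otherwise. Define an equivalence relation on $J-\alpha$ by
\[
i\sim_\alpha j\quad\Longleftrightarrow\quad x_i/x_j\text{ is constant on }\Sigma_\alpha.
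\]
Call $\alpha$ \emph{active} if $\sim_\alpha$ has more than one class.

\begin{lem}\label{active}
If $p_k^d+p_l^d\ne0$, then $\alpha=\{k,l\}$ is active.
\end{lem}
\begin{proof}
Suppose not. Then on $\Sigma_\alpha$, the vector of free coordinates is a multiple $z\cdot(p_i)_{i\notin\alpha}$. We get a holomorphic map $[x_k:x_l:z]:\Sigma_\alpha\to\PP^2$ with $f(x_k,x_l)+cz^d=0$, where $c=-(p_k^d+p_l^d)\ne0$. Since $z\ne0$ at $(F_0,p)$, this contradicts Proposition \ref{cyclic}.
\end{proof}

\begin{lem}\label{disjoint}
If $\alpha$ and $\beta$ are disjoint pairs, then $J-\alpha-\beta$ lies in a single class of $\sim_\alpha$ or in a single class of $\sim_\beta$.
\end{lem}
\begin{proof}
Let $i,j\in J-\alpha-\beta$ be distinct. By Lemma \ref{mirror}, the function $x_i^d/x_j^d$ on $\Sigma_{\alpha\beta}$ is either identically $1$ or omits $0$, $1$ and $\infty$. Pull it back to a product of finite connected covers of $B_\alpha$ and $B_\beta$, based at a point over $(F_0,p)$. The two slices through the basepoint map onto $\Sigma_\alpha$ and $\Sigma_\beta$. By Lemma \ref{product}, $i\sim_\alpha j$ or $i\sim_\beta j$.

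If $J-\alpha-\beta$ meets two or more classes of $\sim_\alpha$, it follows that any two of its elements in different classes are related by $\sim_\beta$. By transitivity, all of its elements are related by $\sim_\beta$.
\end{proof}

For each active pair $\alpha$ we choose an index $e(\alpha)\in J-\alpha$. If one class of $\sim_\alpha$ contains more than half of $J-\alpha$, we choose $e(\alpha)$ outside that class, and otherwise we choose it arbitrarily. Lemma \ref{disjoint} then has the following consequence.
\begin{equation}\label{arrow}
\parbox{0.84\textwidth}{\emph{If $\alpha,\beta$ are disjoint active pairs and $|J-\alpha-\beta|$ exceeds both $|J\cap\alpha|$ and $|J\cap\beta|$, then $e(\alpha)\in\beta$ or $e(\beta)\in\alpha$.}}
\end{equation}
Indeed, if $J-\alpha-\beta$ lies in one class of $\sim_\alpha$, then that class contains more than half of $J-\alpha$, and its complement lies in $\beta$. The other case is symmetric.

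\subsection{Proof of Theorem \ref{equivmain}}
Color the elements of $J$ red and blue as follows. Group the numbers $p_i^d$, for $i\in J$, into sets $\{q,-q\}$. For each such set, give one color to the indices with value $q$ and the other color to those with value $-q$. By Lemma \ref{active}, every monochromatic pair is active. So is every pair $\{k,l\}$ with $k\in J$ and $l\notin J$. We divide into cases according to $m$ and the number of zero coordinates of $p$.

\para{\boldmath Case 1: $m\le3$} Here $J$ contains a monochromatic pair $\alpha$ if $m=3$. If $m=2$, let $\alpha$ be a pair with exactly one element in $J$. In both cases $\alpha$ is active while $J-\alpha$ has only one element, which is impossible.

\para{\boldmath Case 2: $m\ge4$ and $p$ has at least two zero coordinates} Let $l,l'\notin J$ be distinct, and let $k\in J$. Exchanging $x_l$ and $x_{l'}$ fixes $F_0$ and $p$, so by equivariance it carries $\Sigma_{\{k,l\}}$ to $\Sigma_{\{k,l'\}}$. These two pairs therefore define the same relation on $J-\{k\}$, and we may choose the same index $e(k)$ for both. For distinct $k,k'\in J$, apply \eqref{arrow} to $\{k,l\}$ and $\{k',l'\}$. It gives $e(k)=k'$ or $e(k')=k$. Hence $\binom m2\le m$, which is false for $m\ge4$.

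\para{\boldmath Case 3: $p$ has exactly one zero coordinate} Here $m=N\ge6$. Let $l\notin J$, and write $e(k)=e(\{k,l\})$ for $k\in J$. Let $\beta\subset J$ be a monochromatic pair. For each $k\in J-\beta$, \eqref{arrow} gives $e(k)\in\beta$ or $e(\beta)=k$. So there are at least $m-3$ indices $k$ with $e(k)\in\beta$.

Choose a monochromatic triple, and a monochromatic pair disjoint from it. Sum the above bound over the three pairs in the triple, and over the other pair counted twice. Each $k\in J$ is counted at most twice, so $5(m-3)\le2m$. This is false for $m\ge6$.

\para{\boldmath Case 4: $p$ has no zero coordinate} Here $m=N+1\ge7$. We claim that, for a suitable coloring, $J$ contains a monochromatic triple $\tau$ and monochromatic pairs $\alpha,\alpha'$, all pairwise disjoint.

If $m\ge8$, take any monochromatic triple. At least five indices remain, and they contain two disjoint monochromatic pairs. If $m=7$, take the triple from the color class of odd size. This works unless the two classes have sizes $6$ and $1$. Suppose that this happens for every allowed coloring. For each set $\{q,-q\}$, let $n_q$ be the number of indices with value $q$ minus the number with value $-q$. Then $|\sum\pm n_q|=5$ for every choice of signs, which forces exactly one $n_q$ to be nonzero. But then $\sum p_i^d=n_qq\ne0$, contrary to $F_0(p)=0$. This proves the claim.

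Since $m-4\ge3$, \eqref{arrow} applies to any two disjoint monochromatic pairs. We may assume that $e(\alpha)\in\alpha'$. Let $\beta$ be any pair in $\tau$. Since $e(\alpha)\notin\beta$, we have $e(\beta)\in\alpha$. Then $e(\beta)\notin\alpha'$, so $e(\alpha')\in\beta$. But no index lies in all three pairs in $\tau$.

Every case leads to a contradiction, so $S$ does not exist. \qed

\end{document}
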